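\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
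\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp thresholds for transonic shocks]{Sharp regularity thresholds for the structural stability of axisymmetric transonic shocks in a divergent nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how rough the perturbations of the incoming supersonic flow, the slope of the wall and the exit pressure may be for the spherical transonic shock in a conic nozzle to be structurally stable. The model is the three dimensional axisymmetric Euler system with swirl. A nearby transonic shock exists for all small perturbations with modulus of continuity $\om$ if and only if $\om$ satisfies the Dini condition. It is unique for all small perturbations in $C^\alpha$ if and only if $\alpha>1/2$. Uniqueness is lost through a resonance between the entropy carried by the streamlines and the exit pressure.
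\end{abstract}

\maketitle

\section{Introduction and main results}

Steady flows of a polytropic gas obey the Euler system
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu+PI)=0,\qquad \Div(\rho B\bu)=0 .
\end{equation}
Here $\bu$ is the velocity, $\rho$ the density, $S$ the entropy, $P=A\rho^\gamma e^{S/c_v}$ with $\gamma>1$ the pressure, and $B=\frac12|\bu|^2+\frac{\gamma P}{(\gamma-1)\rho}$ the Bernoulli function.

The transonic shock problem of Courant and Friedrichs \cite{CF} asks for a shock which connects a supersonic flow in a divergent nozzle to a subsonic flow with a given exit pressure. For potential models we refer to \cite{ChF,XY,BF}. For the Euler system, Li, Xin and Yin proved structural stability in two dimensional nozzles with perturbed walls \cite{LXY13}, and for axisymmetric flows without swirl in a straight cone \cite{LXY10}. Weng, Xie and Xin \cite[Theorem 1]{WXX} allowed swirl and perturbed the wall of the cone. They require the perturbations of the wall and the supersonic flow to be small in $C^{2,\alpha}$ and that of the exit pressure to be small in $C^{1,\alpha}$, and they obtain uniqueness in a small ball of a weighted $C^{2,\alpha}$ space. Y. Park \cite{YP} and H. Park \cite{HP} treated the straight cone by other methods, with $C^{2,\alpha}$ supersonic flows and weighted $C^{1,\alpha}$ exit pressures. Perturbations without symmetry were studied in special geometries in \cite{LXY16,WX,W}, again for regular data. The purpose of this paper is to find the exact regularity of the data under which the existence and the uniqueness in \cite[Theorem 1]{WXX} hold.

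Let $(r,\theta,\varphi)$ be spherical coordinates. An axisymmetric flow is described by $\bPsi=(U_1,U_2,U_3,P,S)(r,\theta)$, where $\bu=U_1\mathbf e_r+U_2\mathbf e_\theta+U_3\mathbf e_\varphi$. Fix $\theta_0\in(0,\pi)$ and $0<r_1<r_b<r_3\le r_2$. The \emph{background solution} is any radial transonic shock \cite[Section 147]{CF}. It consists of a supersonic flow $\bPsi_b^-$ for $r_1\le r<r_b$ and a subsonic flow $\bPsi_b^+$ for $r_b<r\le r_2$,
\[
\bPsi_b^\pm=(U_b^\pm(r),0,0,P_b^\pm(r),S_b^\pm),\qquad U_b^\pm>0,
\]
which satisfy the Rankine--Hugoniot conditions and $P_b^+>P_b^-$ at $r=r_b$. Both are continued analytically, and $P_e=P_b^+(r_2)$.

The perturbed nozzle is $\Omega=\{r_1<r<r_2,\ 0\le\theta<\theta_0+f(r)\}$ with $f\in C^1$. A \emph{continuous flow} in a part of $\Omega$ is an axisymmetric field $(\bu,P,S)$ which is continuous up to the boundary, is tangent to the wall, and satisfies \eqref{euler} and $\Div(\rho S\bu)=0$ in the sense of distributions. The \emph{data} are $f$, a continuous flow $\bPsi^-$ in $\Omega\cap\{r<r_3\}$, and $P_0\in C([0,\pi])$. We put
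\[
\cD=(\bPsi^--\bPsi_b^-,\ f,\ f',\ P_0).
\]
A \emph{solution} consists of a $C^1$ front $r=\xi(\theta)<r_3$, extending from the axis to the wall, and a continuous flow $\bPsi^+$ behind it, such that $\bPsi^\pm$ satisfy the Rankine--Hugoniot conditions and $P^+>P^-$ on the front, and
\[
P^+(r_2,\theta)=P_e+P_0(\theta).
\]
Its \emph{size} is $\|\xi-r_b\|_{C^1}+\|\bPsi^+-\bPsi_b^+\|_{C^0}$. A \emph{modulus} is a continuous, concave, nondecreasing function $\om$ with $\om(0)=0$.

The positive constants $\e_0,\delta_0,C_0$ below depend only on the background solution and on $\theta_0,r_1,r_2,r_3$. The constants $\e_\alpha,C_\alpha$ depend also on $\alpha$.

\begin{theorem}\label{T1}
Assume that $\cD$ has modulus of continuity $\om$ and that
\[
\|\cD\|_{C^0}+\int_0^1\frac{\om(\ell)}{\ell}\,d\ell\le\e\le\e_0 .
\]
\begin{enumerate}
\item[(i)] There is a solution of size at most $C_0\e$. Every solution of size at most $\delta_0$ has size at most $C_0\e$.
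\item[(ii)] If $0<\alpha<1$ and $\|\cD\|_{C^\alpha}\le\e\le\e_\alpha$, then every such solution satisfies
\[
\|\xi-r_b\|_{C^{1,\alpha}}+\|\bPsi^+-\bPsi_b^+\|_{C^\alpha}\le C_\alpha\e .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
If $\frac12<\alpha<1$ and $\|\cD\|_{C^\alpha}\le\e_\alpha$, then there is exactly one solution of size at most $\delta_0$.
\end{theorem}

Both thresholds are optimal, for every background solution.

\begin{theorem}\label{T3}
Let $\e>0$.
\begin{enumerate}
\item[(i)] Let $\om$ be a modulus with $\int_0^1\om(\ell)\,d\ell/\ell=\infty$. There are data with modulus of continuity $\e\om$ and $\|\cD\|_{C^0}\le\e$ which admit no solution of size at most $\delta_0$. The roughness can be placed in the exit pressure, in the incoming flow, or (if $r_3<r_2$) in the wall.
\item[(ii)] There are data with $\|\cD\|_{C^{1/2}}\le\e$ which admit two different solutions of size at most $\e$.
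\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{T1} and \ref{T2} require no compatibility conditions. By interpolation, they apply to data which are small in $C^0$ and merely have a fixed Dini modulus, respectively a fixed bound in $C^\alpha$ with $\alpha>\frac12$.
\end{remark}

\begin{remark}
As in \cite{YP,HP}, the supersonic flow is part of the data. In \cite{WXX} it is first obtained from regular values at the inlet. We do not study that hyperbolic problem for rough inlet values, but Lemma \ref{CK} supplies supersonic flows whose entropy is merely continuous. All statements concern axisymmetric solutions uniformly close to the background.
\end{remark}

Let us describe the proofs. We use a variant of the invertible Lagrangian coordinates of \cite{WXX}, which extend those of \cite{LXY13}. In them the pressure and the flow angle solve an elliptic system in which the entropy is not differentiated. Singular integrals do not preserve a general Dini modulus, so we do not iterate in such a class. Instead we absorb the nonlinear shock condition into the unknown, separately at each scale, and control the error by the maximum principle. Existence then follows from degree theory. The Dini condition plays the same role as in the classical theory of conjugate functions.

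The data are composed with the unknown front and the unknown streamlines, so the difference of two solutions loses one derivative. We estimate it in a space of negative order, and $\frac12$ appears as in Young's integral \cite{Y}. At $\alpha=\frac12$ we use a resonance of lacunary series, a device familiar from rough path theory \cite{FH}. When the flow crosses the exit obliquely, the resonance feeds back on the position of the streamlines strongly enough to produce a second solution.

Section 2 reformulates the problem. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\section{The reformulation of the problem}

\subsection{Lagrangian formulation}
For constant $\lambda>0$, the substitution $(\rho,\bu,P)\mapsto(\lambda^{-2}\rho,\lambda\bu,P)$ preserves solutions. We use it to arrange $r^2\rho_bU_b=1$. We use it again, with $\lambda=1+O(\e)$, to give $\bPsi^-$ the mass flux of the background. This and the changes of variables below replace $\e$ and $\om(\ell)$ by $C\e$ and $C(\om(\ell)+\e\ell)$, which we do without further mention.

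Write $u=U_1$, $w=U_2/U_1$ and $\tau=1/(\rho u)$. Define $y$ by
\[
\sin y\,dy=\rho u\sin\theta\,(r^2d\theta-rw\,dr),\qquad y=0\ \text{ on the axis}.
\]
By conservation of mass, $y$ is continuous across the front and equals $\theta_0$ on the wall. Put
\[
\si=\sin y,\qquad Dh=\frac{\p_y(\si h)}\si,\qquad \cH h=\frac1{\si^2}\int_0^yh\si\,dy,\qquad \cH^*h=\int_y^{\theta_0}\frac h\si\,dy,
\]
\[
x=\frac{\cos y-\cos\theta}{\si},\qquad \zeta=\frac x\si=\cH Dx,\qquad \eta=\frac{\sin\theta}\si=(1+2\zeta\cos y-\si^2\zeta^2)^{1/2}.
\]
Thus $x$ measures the displacement of a streamline. Note that
\begin{equation}\label{hardy}
\cH h(y)=\int_0^1h(\mu y)K(\mu,y)\,\mu\,d\mu\qquad\text{with $K$ smooth},
\end{equation}
so $\cH$ preserves moduli of continuity. On each side of the front, $(r,\theta)\mapsto(r,y)$ is a diffeomorphism which is $C^1$ close to the identity.

Let $p=P-P_b^\pm(r)$, $s=S-S_b^\pm$, $\tilde B=B-B_b$ and $g=r\eta U_3$. Conservation laws with continuous fluxes are invariant under $C^1$ changes of variables. Hence the equations of a continuous flow say that $s,\tilde B,g$ depend only on $y$ and that
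\begin{gather}
\p_rx=\frac{\eta w}r,\qquad Dx=\frac\tau{r^2}-1,\label{L1}\\
\p_r(ruw)+\p_y(r^2\eta p)=\frac{Q_0}\si,\qquad Q_0=\Big(\frac{\tau\cos\theta}\eta-r^2\eta\cos y\Big)p+\frac{U_3^2\cos\theta}{\eta u},\label{L2}\\
\p_r(u+P\tau)-D(r\eta Pw)=\frac{2P\tau}r+\frac{u^2w^2+U_3^2}{ru}.\label{L3}
\end{gather}
The axis is removable since the fluxes are bounded. Continuity of $\bu$ gives $w=g=0$ at $y=0$, and so $|g(y)|\le\om(y)$.

By Bernoulli's law, $u$ and $\tau$ are smooth functions of $(P,w,S,B,U_3)$, even in $w$ and in $U_3$. Let $T$ be the temperature and $M_a$ the Mach number. At $w=U_3=0$ one has
\begin{equation}\label{thermo}
u_P=-\tau,\qquad u_S=-\frac Tu,\qquad \tau_S>0,\qquad \frac{\tau_P}\tau=\frac{M_a^{-2}-1}{\gamma P},\qquad \p_SM_a<0 .
\end{equation}
At $U_3=0$ one has $\tau_w=\tau w/(1+w^2)$. If $p,w\in W^{1,2}_{\rm loc}$, then \eqref{L3} follows from the other equations, because Bernoulli's law gives $\p_ru+\tau\p_rP+w\p_r(uw)=-U_3\p_rU_3/u$.

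The incoming flow is represented by $\bV=(p^-,w^-,s^-,\zeta^-,\tilde B,g)(r,y)$, which is bounded by $\e$ and has modulus $\om$. We omit the superscript $+$ from now on.

\subsection{The Rankine--Hugoniot conditions}
Let the front be $r=\psi(y)=r_b+z(y)$. The jump conditions say that $\theta,B,g$ are continuous and that
\begin{equation}\label{RH}
[\tau]+\psi\psi'\eta[w]=0,\qquad [uw]=\psi\psi'\eta[P],\qquad [u+P\tau]+\psi\psi'\eta[Pw]=0 .
\end{equation}
With $u_b=U_b^+$, define the positive background quantities
\[
a(r)=\frac{\tau_P}{r^2},\qquad b(r)=\frac{\tau_S}{\tau_P},\qquad e=\frac{2r_bu_b[P_b]}{T}\Big|_{r_b},\qquad k=\frac{u_b}{r_b[P_b]}\Big|_{r_b}.
\]
Set $\bW=(p,w,s,z,z',\zeta)$. A smooth function of $\bW$, $\bV$ and the coordinates is \emph{of higher order} if it and its $\bW$-derivative vanish at $(\bW,\bV)=0$.

By \eqref{thermo} and $(U_b^\pm+r^2P_b^\pm)'=2rP_b^\pm$, the linearization of \eqref{RH} at $\bV=0$ is $p+bs=0$, $z'=kw$, $s=ez$. By the implicit function theorem, \eqref{RH} is therefore equivalent to
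\begin{equation}\label{shock}
p+bez=H_1,\qquad s-ez=H_2,\qquad z'-kw=H_3,
\end{equation}
where the $H_i=H_i(y,w,z,\bV(\psi(y),y))$ are of higher order. At the background we also have
\begin{equation}\label{signs}
\frac{\p H_1}{\p s^-}<0,\qquad c_*:=\frac{\p H_2}{\p s^-}>0 .
\end{equation}
The first inequality holds because the pressure ratio of a normal shock increases with $M_a^-$. The second follows from the linearized relation $(T/u)^+s=((T/u)^-+[P]\tau_S^-)s^-$.

\subsection{Fixing the domain}
Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi(r_b)=1$ and $\chi=0$ near $r_2$. Set
\[
r=t+\chi(t)z(y),\qquad (t,y)\in R=(r_b,r_2)\times(0,\theta_0).
\]
Then \eqref{L1} becomes
\begin{equation}\label{flat}
\p_tx=\frac{r_t\eta w}r,\qquad Dx=\frac\tau{r^2}-1+\frac{r_y\eta w}r,
\end{equation}
and \eqref{L2} becomes $\p_t(ruw-r_yr^2\eta p)+\p_y(r_tr^2\eta p)=r_tQ_0/\si$. Hence
\begin{equation}\label{cons}
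\begin{gathered}
\p_tx=\frac wt+Q_1,\qquad Dx=a(p+bs)+Q_2,\\
\p_t(tu_bw+Q_3)+\p_y(t^2p+Q_4+\cH^*Q_5)=0,
\end{gathered}
\end{equation}
where $a,b,u_b$ are evaluated at $t$ and the $Q_i(t,y,\bW,\tilde B,g)$ are of higher order. The conditions at the exit and on the wall are
\begin{equation}\label{bc}
p=P_0(\theta)\ \text{ at }t=r_2,\qquad w=rf'(r)\ \text{ at }y=\theta_0 .
\end{equation}

\begin{lemma}\label{interior}
For small $\e_0,\delta_0$, a solution of size at most $\delta_0$ has $p,w\in W^{1,2}_{\rm loc}(R)$, and
\begin{equation}\label{nondiv}
\begin{aligned}
\cL(p,w,s)&:=\Big(\p_t\big(a(p+bs)\big)-\frac{Dw}t,\ \p_t(tu_bw)+t^2\p_yp\Big)\\
&=\mathcal E\cdot\Big(\nabla p,\nabla w,\frac wy\Big)+\mathcal R+\frac{g^2}y\mathcal R_1 .
\end{aligned}
\end{equation}
Here $\mathcal E,\mathcal R,\mathcal R_1$ are smooth in $(t,y,\bW,\tilde B,g)$, $\mathcal E$ vanishes at the background, and $\mathcal R$ is of higher order.
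\end{lemma}

\begin{proof}
Work in a small interior disc in the variables $(r,y)$. By \eqref{L1} and \eqref{L2}, $\p_r\mathbf A_1+\p_y\mathbf A_2$ is bounded, where
\begin{equation}\label{flux}
\mathbf A_1=(\tau/r^2-1,\ ruw),\qquad \mathbf A_2=(-\eta w/r,\ r^2\eta p).
\end{equation}
Since $\theta\in C^1$, these are smooth functions of $V=(p,w)$ with Lipschitz dependence on $r$. Let $V^h$ be a difference quotient in $r$. Then $\mathbf A_i^h=A_i^hV^h+O(1)$, where the matrices $A_i^h$ are uniformly close to the coefficients of a constant elliptic operator.

Difference quotients of bounded functions are bounded in $H^{-1}$. Hence, for a cutoff $\kappa$, both $\kappa V^h$ and $\p_r(A_1^h\kappa V^h)+\p_y(A_2^h\kappa V^h)$ are bounded in $H^{-1}$. Plancherel's theorem gives $\|\kappa V^h\|_{L^2}\le\frac12\|\kappa V^h\|_{L^2}+C$. So $\p_rV\in L^2_{\rm loc}$, and the equations give $\p_yV\in L^2_{\rm loc}$.

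To obtain \eqref{nondiv}, expand
\[
\p_r(\tau/r^2)=D(\eta w/r),\qquad \p_r(ruw)+r^2\eta\,\p_yp=U_3^2\cot\theta/u
\]
by the chain rule, and eliminate $\theta_r=w/r$ and $\theta_y=\tau/(r^2\eta)$.
\end{proof}

If $t$ is replaced by $\int(au_b)^{-1/2}dt$ and $p$ by $q=t(a/u_b)^{1/2}p$, then $\cL$ becomes
\[
\cL_0(q,w)=(q_t-w_y-w/y,\ w_t+q_y),
\]
up to positive factors and terms bounded by $C(|p|+|w|+|s|)$. We call this the \emph{rescaling}. Let $\cC\subset\mathbb R^3$ be the cylinder obtained by rotating the rectangle about $y=0$. Up to sign, the components of $\cL_0$ are the divergence and the curl of $\bv=-q\mathbf e_t+w\mathbf e_y$ in $\cC$, and $|\nabla\bv|^2=|\nabla q|^2+|\nabla w|^2+w^2/y^2$.

\section{A priori estimates and proof of Theorem \ref{T1}}

\subsection{The linearized problem}
Consider
\begin{equation}\label{LP}
\left\{
\begin{aligned}
&\p_tx=w/t+F_1,\qquad Dx=a(p+bs)+F_2,\\
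&\p_t(tu_bw+F_3)+\p_y(t^2p+F_4)=0,\\
&p+bez=G_1,\quad s-ez=G_2,\quad z'-kw=G_3\quad\text{at }t=r_b,\\
&p=G_4\quad\text{at }t=r_2,\qquad x=0\quad\text{at }y=0,\theta_0,
\end{aligned}\right.
\end{equation}
where $s$ and $z$ depend only on $y$.

Let $\phi_j$, $j\ge0$, be the orthonormal Neumann eigenfunctions of $-D\p_y$ in $L^2(\si dy)$, with eigenvalues $\lambda_j^2$, $\lambda_0=0$. Then $E_j=-\phi_j'/\lambda_j$, $j\ge1$, are the orthonormal Dirichlet eigenfunctions of $-\p_yD$, and $DE_j=\lambda_j\phi_j$. We expand $x,w,z',F_1,F_3,G_3$ in the $E_j$ and the other quantities in the $\phi_j$. Problem \eqref{LP} is understood coefficientwise.

Regard functions of $y$ as axisymmetric functions on the spherical cap $\{y<\theta_0\}$. Let $H^\mu$ be their Sobolev spaces, with $H^{-\mu}=(H^\mu)'$ for $0<\mu<\frac12$. Let $B^\mu=B^\mu_{2,\infty}$, with norm $\|\cdot\|_\mu$, be the real interpolation spaces.

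\begin{lemma}\label{spaces}
Let $0<\nu<\frac12$.
\begin{enumerate}
\item[(i)] In either basis, $\|h\|_{-\nu}\simeq\sup_n2^{-n\nu}\big(\sum_{2^n\le1+\lambda_j<2^{n+1}}|h_j|^2\big)^{1/2}$.
\item[(ii)] The operators $\cH,\cH^*$ are bounded on $B^{-\nu}$, and $\p_y,D,\si^{-1}$ map $B^{1-\nu}$ to $B^{-\nu}$. Moreover $\|z\|_{1-\nu}\le C\|(z,z')\|_{-\nu}$ and $\|x\|_{1-\nu}\le C\|Dx\|_{-\nu}$.
\item[(iii)] Functions in $C^\alpha$ are multipliers of $B^{-\nu}$ if $\alpha>\nu$, and of $B^{1-\nu}$ if $\alpha>1-\nu$. For $y_1>0$, $B^{1-\nu}$ embeds in $C^{1/2-\nu}([y_1,\theta_0])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) is standard. For the rest we argue in $H^\mu$ and interpolate.

The $E_je^{i\varphi}$ are Dirichlet eigenfunctions of the Laplacian on the cap. For $0\le\mu<\frac12$, the Dirichlet and Neumann scales both coincide with $H^\mu$ \cite{LM}. The two dimensional Hardy inequality $\|h/y^\mu\|_{L^2}\le C\|h\|_{H^\mu}$, $0\le\mu<1$, shows that $e^{\pm i\varphi}$ are multipliers of $H^\mu$. Duality gives (i).

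The same inequality shows that $\si^{-1}$ maps $H^{1-\nu}$ to $H^{-\nu}$. The assertions on $\p_y$, $D$ and $z$ now follow from $(h')_j=-\lambda_jh_j$. The dilation $h\mapsto h(\mu\,\cdot)$, $0<\mu<1$, has norm at most $C\mu^{-1-\nu}$ on $H^{\pm\nu}$. So $\cH$ and its adjoint $\cH^*$ are bounded by \eqref{hardy}. Finally, $x=\si\cH Dx$ and $x_y=Dx-\cos y\,\cH Dx$.
\end{proof}

Let $\cX$ be the space of bounded functions $[r_b,r_2]\to B^{-\nu}$ with continuous coefficients, with the norm $\|h\|_\cX=\sup_t\|h(t)\|_{-\nu}$.

\begin{proposition}\label{linear}
Solutions of \eqref{LP} satisfy $\|(\bW,Dx)\|_\cX\le C(\|F\|_\cX+\|G\|_{-\nu})$.
\end{proposition}

\begin{proof}
For $j=0$ we have $(Dx)_0=0$. The exit condition then determines $s_0$, and hence $p_0$ and $z_0$.

For $j\ge1$ put $\lambda=\lambda_j$, $X=\lambda x_j$, $Y=(tu_bw+F_3)_j$ and $\Gamma=|G_j|+|F_j(r_b)|+|F_j(r_2)|$, where $F_j,G_j$ now denote the vectors of $j$-th coefficients. With $c_0=ek/(r_bu_b(r_b))>0$,
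\begin{equation}\label{modes}
\begin{gathered}
X'=\frac{\lambda Y}{t^2u_b}+O(\lambda|F_j|),\qquad Y'=\lambda t^2\Big(\frac Xa-bs_j\Big)+O(\lambda|F_j|),\\
X(r_b)=O(\Gamma),\qquad X(r_2)=abs_j+O(\Gamma),\qquad s_j=-\frac{c_0}\lambda Y(r_b)+O(\Gamma).
\end{gathered}
\end{equation}
We claim that, uniformly in $j$,
\begin{equation}\label{kernel}
|X(t)|+|Y(t)|+|s_j|\le C\Gamma+C\int\big(1+\lambda e^{-c\lambda|t-t'|}\big)|F_j(t')|\,dt' .
\end{equation}

For each fixed $j$ it suffices to show that the homogeneous problem has only the zero solution. We may assume $s_j\ge0$. Then $(t^2u_bX')'-\lambda^2t^2X/a\le0$, $X(r_b)=0$ and $X(r_2)\ge0$. By the maximum principle $X\ge0$, so $Y(r_b)\ge0$ and $s_j\le0$. Thus $s_j=0$ and $X=Y=0$.

For large $\lambda$, let $\Sigma=\sup(|X|+|Y|)$ and $X_\pm=X\pm t^{-2}(a/u_b)^{1/2}Y$. Then
\[
X_\pm'=\pm\lambda(au_b)^{-1/2}X_\pm+O(\Sigma+\lambda|s_j|+\lambda|F_j|).
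\]
Integrate $X_-$ from $r_b$ and $X_+$ from $r_2$, and use the second line of \eqref{modes}. This gives
\[
|X(t)|+|Y(t)|+|s_j|\le C\Gamma+C\Sigma/\lambda+C\int\lambda e^{-c\lambda|t-t'|}|F_j(t')|\,dt'.
\]
Hence $\Sigma\le C(\Gamma+\lambda\|F_j\|_{L^1})$, and \eqref{kernel} follows.

On a dyadic block the kernels in \eqref{kernel} have a common majorant with bounded integral. Minkowski's inequality and Lemma \ref{spaces} bound $Dx$, $tu_bw+F_3$ and $s$. The equations bound the other components.
\end{proof}

\subsection{An oscillation estimate}
Let $d$ be the distance to $\p R$. A disc $\mathsf B$ is \emph{interior} if $2\mathsf B\subset R$. For such a disc, of radius $\varrho$, put $\mathcal O(Z,\mathsf B)=\varrho^{-1}\int_{\mathsf B}|\nabla Z|$. If $\om_1$ is a modulus, the Poincar\'e inequality along chains of discs gives
\begin{equation}\label{chain}
\mathcal O(Z,\mathsf B)\le\om_1(\varrho)\ \text{ for all interior }\mathsf B\quad\Longrightarrow\quad Z\text{ has modulus }C\int_0^\ell\frac{\om_1(\varrho)}\varrho\,d\varrho .
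\end{equation}

\begin{lemma}\label{osc}
For $0<\beta<1$ there are $\delta,C>0$ with the following property. Let $Z=(q,w)\in C(\overline R)\cap W^{1,2}_{\rm loc}(R)$. Suppose that $w=0$ on $y=0$, that $|w|\le m$ on $y=\theta_0$, that $|q|\le m$ on the two vertical sides $t=\mathrm{const}$, and that
\[
|\cL_0Z|\le\delta\Big(|\nabla Z|+\frac{|w|}y\Big)+\frac my+Md^{\beta-1},\qquad |Z|\le M .
\]
Then $\mathcal O(Z,\mathsf B)\le C(m+M\varrho^\beta)$ for all interior discs.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction.} Let $\kappa$ be a cutoff equal to $1$ for $y<\iota$ and to $0$ for $y>2\iota$, and let $q^\iota(t)$ be the mollification of $q(t,0)$ at scale $\iota$. Replace $Z$ by $(1-\kappa)Z+\kappa(q^\iota,0)$. By uniform continuity, the hypotheses persist with $m+o(1)$ in place of $m$ as $\iota\to0$. Next move the other three sides slightly inwards, at the same cost. So we may assume $Z\in W^{1,2}(R)$.

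Identify $Z$ with $q+iw$, and use complex derivatives in $t+iy$. There are measurable functions with $|\mu_1|,|\mu_2|\le C\delta$ and $|G|\le C(m/y+Md^{\beta-1})$ such that
\[
2\bar\p Z-w/y=\mu_1\p Z+\mu_2w/y+G .
\]

\emph{Step 2. The boundary values.} The equation $2\bar\p Z=\mu_1\p Z$ is equivalent to $\nabla w=(\mathsf A\nabla q)^\perp$, with $\mathsf A$ symmetric, uniformly elliptic and of determinant one \cite[Chapter 16]{AIM}. Let $q_1$ solve $\Div(\mathsf A\nabla q_1)=0$, with $q_1=q$ on the vertical sides and zero conormal derivative on the horizontal sides. Then $|q_1|\le m$. Its conjugate $w_1$ is constant on each horizontal side, and we take $w_1=0$ on $y=0$.

Reflect across the horizontal sides. By the Caccioppoli inequality and local boundedness \cite[Chapter 8]{GT}, $Z_1=(q_1,w_1)$ has Dirichlet integral at most $Cm^2$ and oscillation at most $Cm$ on every disc whose double misses the vertical sides. Hence $|w_1|\le Cm(1+\log(y/d))$, and the value $c_1$ of $w_1$ on $y=\theta_0$ is $O(m)$.

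Exchanging the roles of the components gives a solution $Z_2=(q_2,w_2)$ with $w_2=w$ on the horizontal sides, $q_2=0$ on the left side and $q_2=c_2=O(m)$ on the right side. It satisfies $|w_2|\le m$ and $|q_2|\le Cm(1+|\log d|)$. For both solutions, $\mathcal O(Z_i,\mathsf B)\le Cm$.

\emph{Step 3. The remainder.} Add to $Z-Z_1-Z_2$ the affine map of size $O(m)$ which removes $c_1$ and $c_2$, and call the result $Z_0$. Its vector field $\bv\in W^{1,2}(\cC)$ is tangent to $\p\cC$, and
\[
|\Div\bv|+|\curl\bv|+|\bv|\le C\delta|\nabla\bv|+C\mathfrak g,\qquad \mathfrak g=m(yd)^{-1/2}+Md^{\beta-1}.
\]
Choose $1<l<2$ with $l(1-\beta)<1$, and choose $\lambda$ with $3-l(1-\beta)<\lambda<3$. The integral of $\mathfrak g^l$ over any ball of radius $\varrho'$ is at most $C\varrho'^{\,3-l}(m+M\varrho'^{\,\beta})^l$.

Let $o\in\cC$ correspond to the center of $\mathsf B$. The weight $\varpi=(\varrho+|\cdot-o|)^{-\lambda}$ lies in the Muckenhoupt class $A_1(\mathbb R^3)$, uniformly in $\varrho$. So Calder\'on--Zygmund operators are uniformly bounded on $L^l(\varpi)$ \cite{CoF}. The faces of $\cC$ meet at right angles, and localization, flattening and reflection give
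\[
\int_\cC|\nabla\bv|^l\varpi\le C\int_\cC(|\Div\bv|+|\curl\bv|+|\bv|)^l\varpi .
\]
Absorb the term containing $\delta$ and sum over dyadic shells about $o$. We obtain $\int|\nabla\bv|^l\varpi\le C\varrho^{3-l-\lambda}(m+M\varrho^\beta)^l$. By H\"older's inequality, $\mathcal O(Z_0,\mathsf B)\le C(m+M\varrho^\beta)$.
\end{proof}

We state the nonlinear estimate in terms of inequalities, because Section 5 applies it to a difference of solutions.

\begin{proposition}\label{apriori}
There are $\delta_1,C>0$ with the following property. Let $\delta\le\delta_1$ and let $\om$ be a modulus with $\int_0^1\om(\ell)\,d\ell/\ell\le\e$. Let $p,w\in C(\overline R)\cap W^{1,2}_{\rm loc}(R)$ with $w(t,0)=0$, let $s\in C^0$ and $z\in C^1$, and put $N=\sup|(p,w,s,z,z')|$. Suppose that
\begin{gather*}
|\cL(p,w,s)|\le\delta\Big(|\nabla p|+|\nabla w|+\frac{|w|}y+N\Big)+\frac{\om(y)}y+\e,\\
p+bez=h_1(y,w),\quad s-ez=h_2(y,w),\quad z'-kw=h_3(y,w)\quad\text{at }t=r_b,\\
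p=h_4(y)\quad\text{at }t=r_2,\qquad w=h_5(t)\quad\text{at }y=\theta_0 .
\end{gather*}
Suppose also that, for $|w|\le N$, one has $|h_i|\le\e+\delta N$ and $|\p_wh_i|\le\delta$, and $h_i$ has modulus $\om(\ell)+N\ell$ in its first variable. Then $N\le C\e$, and $p,w,s,z'$ have the modulus
\begin{equation}\label{modulus}
C\int_0^{\ell^{1/4}}\frac{\om(\varrho)}\varrho\,d\varrho+C(\e+N)\ell^{1/4}.
\end{equation}
If $\om(\ell)\le\e\ell^\alpha$ and $\delta$ is small depending on $\alpha$, their $C^\alpha$ norms are at most $C_\alpha\e$.
\end{proposition}

\begin{proof}
For $0<\ell\le1$ let $\tilde h_i$ be the mollification of $h_i$ at scale $\ell$ in its first variable. Put
\[
Z=\Big(p-\chi\big(\tilde h_1(y,w(t,y))-b(r_b)ez\big)-(1-\chi)\tilde h_4,\quad w-\frac y{\theta_0}\tilde h_5\Big).
\]
Then $|\nabla Z-\nabla(p,w)|\le\delta|\nabla w|+C(\e+N)/\ell$. By concavity, $\om(y)/y\le\om(\ell)/y+\e/\ell$. So after the rescaling, Lemma \ref{osc} applies with
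\[
\beta=\tfrac12,\qquad m=C(\om(\ell)+N\ell),\qquad M=C(\e+N)/\ell .
\]
For a disc of radius $\varrho$ we take $\ell=\varrho^{1/4}$ and find
\[
\mathcal O((p,w),\mathsf B)\le C\om(\varrho^{1/4})+C(\e+N)\varrho^{1/4}.
\]
Now \eqref{chain} gives \eqref{modulus} for $p,w$, and the boundary conditions give it for $s,z'$.

Suppose that no $\delta_1,C$ give $N\le C\e$. Then there is a sequence with $\delta\to0$ and $\e/N\to0$. By \eqref{modulus}, a subsequence of $(p,w,s,z,z')/N$ converges uniformly to a nonzero limit. Since $\nabla(p,w)/N$ is bounded in $L^1_{\rm loc}$, the limit solves $\cL(p,w,s)=0$ with all $h_i=0$. Put $x=\si\cH(a(p+bs))$. Then $x=0$ at $t=r_b$ and $\p_tx=w/t$, so $x=0$ at $y=\theta_0$. Thus \eqref{LP} holds with zero data, which contradicts Proposition \ref{linear}.

In the H\"older case, mollify each $h_i$ at a scale equal to the distance from its side. Then Lemma \ref{osc} applies with $\beta=\alpha$, $m=0$ and $M=C\e$, and \eqref{chain} concludes the proof.
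\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By Lemma \ref{interior}, \eqref{shock} and \eqref{bc}, a solution of size at most $\delta_0$ satisfies the hypotheses of Proposition \ref{apriori} with $\delta=C(\delta_0+\e)$. Hence its size is at most $C_0\e$. We may then take $\delta=C\e$, and (ii) follows. It remains to prove existence.

\emph{Step 1. Linear solvability.} Let $q$, $w\mathbf e_y$ and $z$ belong to $W^{1,6}(\cC)$, with $q+bez=0$ at $t=r_b$, $q=0$ at $t=r_2$ and $w=0$ at $y=\theta_0$. We claim that
\[
(q,w,z)\mapsto\big(\cL(q,w,ez),\ z'-kw(r_b,\cdot)\big)
\]
is an isomorphism onto $L^6$. Take $q+\chi b(r_b)ez$ as the unknown and rescale. Up to compact terms the operator is triangular, with diagonal entries $\cL_0$ and $\p_y$.

Reflect across the ends of $\cC$ and use the $L^6$ theory of the div--curl system (see \cite{AS}). It shows that $\cL_0$ is injective on fields tangent to $\p\cC$, and that its range is defined by the single condition $\int\Div\bv=0$. The operator $\p_y$ is onto with a one dimensional kernel. So the index is zero, and the kernel is trivial by Proposition \ref{linear}.

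\emph{Step 2. Smooth data.} Approximate $\bV$, $P_0$ and $rf'$ uniformly by smooth functions with the same bounds up to a constant factor. Keep $s^-,\tilde B,g$ independent of $r$, and let $g=0$ near $y=0$. The new $\bV$ need not be a flow. We solve \eqref{nondiv}, \eqref{shock} and \eqref{bc}, where $\zeta$ is defined by
\begin{equation}\label{zeta}
\zeta=\cH\big(\tau/r^2-1+r_y\eta w/r\big).
\end{equation}
The right side is a contraction in $\zeta$, since $\zeta$ enters only through $U_3^2$ and $r_y\eta w$.

Use the unknowns $(q,w,z)$, where $q=p-\chi H_1(y,w(t,y),z,\bV(\psi,y))$. In all nonlinear terms replace $s$ and $z'$ by their values from \eqref{shock}. The problem becomes
\[
\cL(q,w,ez)=\tilde{\mathcal E}\cdot(\nabla q,\nabla w,w/y)+\tilde{\mathcal R},\qquad q+bez=0,\quad z'-kw=H_3\ \text{ at }t=r_b,
\]
together with \eqref{bc}. Here $\tilde{\mathcal E},\tilde{\mathcal R}\in L^\infty$ depend continuously on $(q,w,z)$ in the ball of radius $\delta_2$ of $C^0$, and $|\tilde{\mathcal E}|\le C(\delta_2+\e)$. The right sides of \eqref{bc} depend continuously on $(q,w,z)$ in the $C^1$ norm.

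Freeze $\tilde{\mathcal E}$, $\tilde{\mathcal R}$, $H_3$ and these right sides. For a small fixed $\delta_2$, Step 1 defines a continuous compact map $\mathcal T$ from the ball to $C^0$. Now multiply the data by a parameter in $[0,1]$. By Proposition \ref{apriori}, all fixed points in the closed ball have norm at most $C\e<\delta_2$. For zero data $\mathcal T$ is quadratically small, so $I-\mathcal T$ has Leray--Schauder degree one. Hence a fixed point exists.

We next verify the first equation of \eqref{flat}. For $X=-\cos\theta$, write \eqref{flat} as $X_t=\Phi_1(t,y,X)$ and $X_y=\Phi_2(t,y,X)$. The second equation holds by \eqref{zeta}. By its derivation, the first component of \eqref{nondiv} is the identity
\[
\p_t\Phi_2+\Phi_1\p_X\Phi_2=\p_y\Phi_1+\Phi_2\p_X\Phi_1 .
\]
So $\mathfrak e=X_t-\Phi_1$ satisfies $\p_y\mathfrak e=(\p_X\Phi_2)\mathfrak e$, where $|\p_X\Phi_2|\le C\e/y$. Difference quotients in \eqref{zeta} give $\p_t\zeta\in L^6(\cC)$, and so $\mathfrak e/y\in L^6(y\,dy)$ for almost every $t$. A nonzero solution has $|\mathfrak e|\ge cy^{C\e}$, which is incompatible with this. Thus $\mathfrak e=0$, and \eqref{L1}--\eqref{L3} follow by the chain rule.

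\emph{Step 3. The limit.} By \eqref{modulus} and \eqref{zeta}, a subsequence of the approximate $\bW$ converges uniformly. The limit satisfies \eqref{L1}--\eqref{L3}, \eqref{shock}, \eqref{bc} and \eqref{zeta} with the original data. In particular \eqref{RH} holds, with $\eta$ and $U_3$ computed from $\zeta^-$. By its first relation, $\zeta^-(\psi(y),y)$ solves \eqref{zeta} at $t=r_b$. So it equals $\zeta(r_b,y)$, and $\theta$ is continuous across the front. On $y=\theta_0$ we have $\theta_r=f'$, so this streamline is the wall. Returning to $(r,\theta)$ gives the required solution. \qed

\section{Uniqueness and proof of Theorem \ref{T2}}

Choose $\nu$ with $1-\alpha<\nu<\frac12$. Then $C^\alpha$ functions multiply both $B^{-\nu}$ and $B^{1-\nu}$. Let $\e=\|\cD\|_{C^\alpha}$, and let $\bW_1,\bW_2$ be two solutions of size at most $\delta_0$. By Theorem \ref{T1} they are $O(\e)$ in $C^\alpha$. Denote differences by $\Delta$ and put $\mathcal N=\|(\Delta\bW,D\Delta x)\|_\cX$.

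The functions $\tilde B$ and $g$ are the same for both solutions. The mean value theorem and Lemma \ref{spaces} give
\[
\|\Delta Q_i\|_\cX+\|\cH^*\Delta Q_5\|_\cX\le C\e\mathcal N,\qquad \|\Delta H_i\|_{-\nu}\le C\e\mathcal N+C\|\Delta\bV\|_{-\nu},
\]
where $\Delta\bV=\bV(\psi_1(y),y)-\bV(\psi_2(y),y)$. Three compositions with rough data remain to be estimated.

\emph{The incoming flow.} In the notation \eqref{flux} it satisfies $\p_r\mathbf A_1+\p_y\mathbf A_2=\mathbf A_0/\si$, with $\mathbf A_0=(\eta w\cos y/r,Q_0)$. All three vectors are $O(\e)$ in $C^\alpha$. Let a bar denote the mean over $r$ between $\psi_2(y)$ and $\psi_1(y)$; these means are again $O(\e)$ in $C^\alpha$. Integrating this system and \eqref{L1} between the fronts gives
\[
\Delta\mathbf A_1=\Delta(\psi'\mathbf A_2)-\p_y(\bar{\mathbf A}_2\Delta z)+\si^{-1}\bar{\mathbf A}_0\Delta z,\qquad \Delta\zeta^-=\si^{-1}\,\overline{\eta w/r}\,\Delta z .
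\]
By Lemma \ref{spaces}, both are bounded in $B^{-\nu}$ by $C\e(\mathcal N+\|\Delta\bV\|_{-\nu})$. Since $\tau_P^-\ne0$, the pair $(p^-,w^-)$ is a smooth function of $(r,y)$ and $(\mathbf A_1,\zeta^-,s^-,\tilde B,g)$, and it vanishes when the latter variables do. Hence
\[
\|\Delta\bV\|_{-\nu}\le C\|(\Delta\mathbf A_1,\Delta\zeta^-)\|_{-\nu}+C\e\mathcal N,
\]
and so $\|\Delta\bV\|_{-\nu}\le C\e\mathcal N$.

\emph{The exit.} At $t=r_2$ write $\int_{\theta_2}^{\theta_1}P_0\sin\theta\,d\theta=\si\bar P_0\Delta x$. Here $\bar P_0$ is an average of $P_0$ composed with the uniformly Lipschitz angles which correspond to $\zeta_2+\mu\Delta\zeta$, $0\le\mu\le1$. So $\bar P_0$ is $O(\e)$ in $C^\alpha$. Differentiating in $y$ gives
\[
\tau_1\Delta p=r_2^2D(\bar P_0\Delta x)-p_2\Delta\tau .
\]
Therefore $\|\Delta p(r_2)\|_{-\nu}\le C\e\mathcal N$.

\emph{The wall.} On $y=\theta_0$, $x$ is a fixed function of $r=t+\chi(t)z(\theta_0)$ which is $O(\e)$ in $C^{1,\alpha}$. Thus
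\[
\|\Delta x(\cdot,\theta_0)\|_{C^\alpha}\le C\e|\Delta z(\theta_0)|\le C\e\mathcal N .
\]
Mollify this function at scale $\theta_0-y$ and cut it off near the axis. The extension $\tilde x$ satisfies $|\tilde x|+|\nabla\tilde x|\le C\e\mathcal N(\theta_0-y)^{\alpha-1}$. This bound is square integrable in $y$, so $\|(\p_t\tilde x,D\tilde x)\|_\cX\le C\e\mathcal N$.

With $\Delta x-\tilde x$ in place of $x$, the difference solves \eqref{LP} with data bounded by $C\e\mathcal N$. Proposition \ref{linear} gives $\mathcal N\le C\e\mathcal N$. Hence $\mathcal N=0$ for small $\e$. \qed

\section{Sharpness and proof of Theorem \ref{T3}}

\subsection{Supersonic flows with prescribed entropy}

\begin{lemma}\label{CK}
There is $\ell_0>0$ with the following property. Let $s^-(y)$ be continuous and supported in $[\theta_0-\ell_0,\theta_0]$, with $h=\sup|s^-|$ small. Then, for $r$ in a fixed neighborhood of $[r_1,r_2]$, there is a continuous supersonic flow with this entropy and with $\tilde B=g=0$. The functions $\theta-y$, $p$, $w$ vanish for $y\le\theta_0-\ell_0$ and are analytic in $r$. They and each of their $r$-derivatives are $O(h)$ in $C^1$.
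\end{lemma}

\begin{proof}
Starting from the background at $y=\theta_0-\ell_0$, we solve
\[
\p_y\theta=\frac{\tau}{r^2\eta},\qquad \p_yw=r\p_r\Big(\frac\tau{r^2\eta}\Big),\qquad \p_yp=-\frac{\p_r(ruw)}{r^2\eta}.
\]
Consider $v=(\theta-y,p,w)/h$ in the spaces of bounded holomorphic functions on complex $\varrho$-neighborhoods of $[r_1,r_2]$. The equation for $v$ has a right side which is continuous in $y$ and bounded at $v=0$. On the unit ball it is Lipschitz from index $\varrho$ to index $\varrho'<\varrho$, with constant $C/(\varrho-\varrho')$.

Under these conditions the theorem of Nirenberg and Nishida \cite{N} gives a $C^1$ solution in the unit ball, on an interval depending only on the constants. These do not depend on $s^-$. Since $\p_y(w-r\theta_r)=0$, the equations \eqref{L1}--\eqref{L3} hold. The wall is defined as the streamline $y=\theta_0$.
\end{proof}

\subsection{Nonexistence: proof of Theorem \ref{T3}(i)}
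Consider $\e'\sgn(\mu)\om(|\mu|)$, cut off outside a small neighborhood of $\mu=0$, with $\e'$ small. Use a translate of it as $P_0$, or as $f'$ on $(r_3,r_2)$, or as $s^-$ in Lemma \ref{CK}. The point $\mu=0$ corresponds to a point $o$ in the interior of a side of $R$.

Suppose that a solution of size at most $\delta_0$ exists. In the first two cases put $q=p$. In the third put $q=p-H_1$, with all arguments of $H_1$ except $w$ frozen at $o$. Rescale, and move $o$ to the origin so that $R$ lies in the upper half plane. By \eqref{nondiv}, \eqref{bc} and \eqref{signs}, a suitable choice $F$ among $\pm(q+iw)$ and $\pm i(q+iw)$ is continuous in a closed half disc and satisfies
\begin{gather*}
\bar\p F=\mu_1\p F+G,\qquad |\mu_1|\le\tfrac12,\quad G\in L^\infty,\\
\sgn(\mu)\re(F(\mu)-F(0))\ge c\,\om(|\mu|)-C|\mu|\qquad\text{for small real }\mu .
\end{gather*}

Extend $\mu_1$ by reflection, and extend $\mu_1,G$ by zero. We use the following facts on the Beltrami equation \cite[Chapters 3 and 5]{AIM}. The equation above has a H\"older continuous solution $F_0\in W^{1,2}_{\rm loc}(\mathbb C)$. There is a quasiconformal map $\Xi$ with dilatation $\mu_1$, which fixes $0$, increases along the real axis and is locally bi-H\"older. Finally, $\Phi=(F-F_0)\circ\Xi^{-1}$ is holomorphic in a half disc and continuous up to its diameter.

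By Cauchy's theorem, $\int_{\iota<|\mu|<\iota_0}\Phi(\mu)\,d\mu/\mu$ stays bounded as $\iota\to0$. On the other hand, its real part is at least $c\int_\iota^{\iota_0}\om(\mu^K)\,d\mu/\mu-C$ for some $K\ge1$. This tends to infinity, a contradiction. \qed

\subsection{Nonuniqueness: proof of Theorem \ref{T3}(ii)}
Here $\nu=\frac14$. We choose a small $\e_1\ll\e$, then a small $\ell$ and an integer $n$, and finally let $h\to0$.

\emph{Step 1. An oblique exit.} Translate the background solution and its cone by $\e_1$ along the axis, keeping the exit at $r=r_2$. This gives an analytic solution $\bW^*$ with data $\bV^*,f^*,P_0^*$. All of them are $O(\e_1)$ together with their derivatives. The shock is normal, $\tilde B=g=0$, and $w^*(r_2,y)\ne0$ for $y>0$.

The walls and incoming flows below are smooth in $r$. So the mean value theorem applies to the nonlinear terms of \eqref{cons} and \eqref{shock}, to $P_0^*(\theta)$, and to the wall value of $x$. We remove the last by subtracting $(y/\theta_0)\Delta x(t,\theta_0)$ from $\Delta x$. For two states which are $O(\e_1)$ in $C^{1/2}$, the difference of all these terms is $\cK\Delta\bW$. The linear operator $\cK$ is built from multipliers of size $O(\e_1)$ in $C^{1/2}$, from $\cH^*$, and from the evaluation of $\Delta z$ at $\theta_0$. It has norm $O(\e_1)$ on $\cX$. By Proposition \ref{linear},
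\begin{equation}\label{pert}
\text{\eqref{LP} with }(F,G)=\cK\bW+\mathbf f\quad\text{implies}\quad\|(\bW,Dx)\|_\cX\le C\|\mathbf f\|_\cX .
\end{equation}
Let $\cK^*$ be the operator obtained by linearizing at $\bW^*$.

\emph{Step 2. A parametrix.} Fix $y_0=\theta_0-\ell_0/2$. Near $(r_2,y_0)$ we have $r=t$. Let $A_1,A_2$ be the Jacobians of \eqref{flux} in $(p,w)$ at $\bW^*$. By ellipticity there are analytic functions $\mu,\varsigma$ with
\[
(\mu A_1+A_2)(1,\varsigma)^{\mathsf t}=0,\qquad \im\mu<0,\qquad \im\varsigma\ne0 .
\]
By the Cauchy--Kovalevskaya theorem, solve $Z_t=\mu Z_y$ with $Z(r_2,y)=y$. Then $\im Z\simeq r_2-t$. Choose a smooth real $\kappa$, supported near $(r_2,y_0)$ and equal to $1/\theta^*_y$ on $\{r_2\}\times J$, where $J$ is an interval around $y_0$.

For a real H\"older continuous $\mathsf F$ supported in $J$, put
\[
\Phi(Z)=\frac i\pi\int\mathsf F(y')\log(Z-y')\,dy' .
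\]
On the real axis $\Phi'=\mathsf F+i\mathsf T\mathsf F$, where $\mathsf T$ is the Hilbert transform. Define $\bW^\sharp$ by $s^\sharp=z^\sharp=0$ and
\[
(p^\sharp,w^\sharp)=\kappa\re\big((1,\varsigma)\Phi'(Z)\big),\qquad x^\sharp=\kappa\re\Big(\frac{\tau_P+\varsigma\tau_w}{t^2Z_y}\,\Phi(Z)\Big).
\]
The vector $\kappa\re(A_1(1,\varsigma)^{\mathsf t}Z_y^{-1}\Phi)$ has first component $x^\sharp$. Up to $O(|\Phi|)$, its $y$-derivative is $A_1(p^\sharp,w^\sharp)^{\mathsf t}$ and its $t$-derivative is $-A_2(p^\sharp,w^\sharp)^{\mathsf t}$. In the term containing $\cH^*$ we integrate by parts. It follows that $\bW^\sharp$ solves the problem in \eqref{pert} with $\cK=\cK^*$ and exit source $\mathsf F/\theta_y^*$, up to sources bounded in $\cX$ by $C\sup_t\|\Phi(Z(t,\cdot))\|_{L^2}$. The norm is taken over the support of $\kappa$, and it is at most $C\|\mathsf F\|_{L^1}$.

Let $I=[y_0-\ell,y_0+\ell]$ lie in the interior of $J$. Suppose that $\hat\bW$ solves the problem with $\cK^*$, the only source being a H\"older exit source $\hat G$ supported in $I$. Take $\mathsf F=\theta_y^*\hat G$. By \eqref{pert} and Lemma \ref{spaces}, $|\hat x-x^\sharp|\le C\|\mathsf F\|_{L^1}$ on $I$. On the real axis, $|\re\Phi|\le\|\mathsf F\|_{L^1}$ and $\im\Phi=\pi^{-1}\int\mathsf F(y')\log|y-y'|\,dy'$. Since $\tau_w\im\varsigma\neq0$, there is $k_*\ne0$ such that
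\begin{equation}\label{loglaw}
\frac{r_2^2}{\tau^*}\,\hat x(r_2,y)=k_*\log\ell\int\hat G\,dy+O(\ell\sup|\hat G|)\qquad\text{for }y\in I .
\end{equation}
The constants here do not depend on $\ell$.

\emph{Step 3. The incoming flow.} Take $\fm\in C_c^\infty(I)$ with $0\le\fm\le1$ and $\int\fm^2\ge\ell$. Put
\[
\fs(\mu)=\e_1\sum_{j=1}^n2^{-j/2}\cos(2^j\mu),\qquad \fp(\mu)=\pm\e_1\sum_{j=1}^n2^{-j/2}\sin(2^j\mu),
\]
with a sign to be chosen. These sums are $O(\e_1)$ in $C^{1/2}$, uniformly in $n$. Apply Lemma \ref{CK} to $s^-=h\fm(y)\fs(y/h^2)$ and translate the result by $\e_1$. This defines $\bV$ and $f$.

In Steps 3--5, bounds written $O(\e_1)$ hold with fixed constants for small $h$. Other constants may depend on $\e_1,\ell,n$. Put $\tilde h=h|\log h|$.

Let $\bW^0$ be a solution from Theorem \ref{T1} with exit pressure perturbation $P_0^*$. Subtract \eqref{nondiv}, \eqref{shock} and \eqref{bc} for $\bW^*$ from the same equations for $\bW^0$. Since $\nabla\bW^*$ and $w^*/y$ are $O(\e_1)$, the difference satisfies the hypotheses of Proposition \ref{apriori} with $\delta=C\e_1$ and
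\begin{equation}\label{omh}
\om(\varrho)=Ch\big(\min(1,\varrho/h^2)+\varrho^{1/2}\big).
\end{equation}
Hence $\bW^0-\bW^*=O(\tilde h)$.

The boundary values of this difference at the exit and on the wall are $O(\tilde h)$ in the Lipschitz norm. Subtract them, multiply by a cutoff in $t$ vanishing near $r_b$, and use Lemma \ref{osc} with $m=0$. This shows that $(p^0-p^*,w^0-w^*)$ is $O(\tilde h)$ in $C^{1/2}$ near the exit. By \eqref{flat}, the same holds for $\zeta^0-\zeta^*$ away from the axis.

The entropy behind a shock is an even function of the deflection angle, so $\p_wH_2=0$ at the normal shock $\bW^*$. Expanding $H_2$, we conclude that on the support of $\kappa$
\begin{equation}\label{split}
(p,w,s,\zeta)^0-(p,w,s,\zeta)^*=(0,0,c_*s^-,0)+\mathbf r+O(\tilde h^2),\qquad \|\mathbf r\|_{C^{1/2}}\le C\tilde h .
\end{equation}

\emph{Step 4. The exit pressure.} Write $\theta^0(y)$ for the exit angle of $\bW^0$, and let $\mathfrak q$ be a periodic primitive of $\fp$. For a phase $\vartheta\in\mathbb R$ define $P_0=P_0^*+\Pi'+h^2\Pi_1$ by
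\[
\Pi(\theta^0(y))=h^3\fm(y)\mathfrak q(y/h^2+\vartheta),\qquad \Pi_1(\theta^0(y))=c(y)\fm(y)^2 .
\]
The smooth function $c$ is chosen in Step 5, independently of $h$ and $\vartheta$. The data are $O(\e_1)$ in $C^{1/2}$.

Let $\bW$ be any corresponding solution of size at most $\delta_0$, with exit angle $\theta(y)$. It is $O(\e_1)$ in $C^{1/2}$. Since $\Pi'$ has the modulus \eqref{omh}, we again have $\bW-\bW^*=O(\tilde h)$. Define $\phi$ by
\[
\theta(y)=\theta^0(y+h^2\phi(y)).
\]

Construct $\bW^\sharp$ from $\mathsf F=\p_y[\Pi(\theta(y))]$. We have $\Pi\circ\theta=O(h^3)$ and $\mathsf F=O(h)$, and $\mathsf F$ is $O(\e_1)$ in $C^{1/2}$. So $\Phi'$ is $O(\e_1)$ in $C^{1/2}$. Moreover $\Phi$ is a Cauchy integral of $\Pi\circ\theta$, which gives
\begin{equation}\label{layer}
|\Phi|\le Ch^2\tilde h,\qquad |\Phi'|\le C\min(h,\ h^3/\im Z).
\end{equation}
For $\im Z<h^2$, the last bound follows from its value at height $h^2$ and the H\"older estimate. By interpolation between $H^{-1}$ and $L^2$, $\bW^\sharp$ is $O(h^{1/2}\tilde h)$ in $\cX$.

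Set $\bW^\flat=\bW-\bW^0-\bW^\sharp$. For each nonlinear term $Q$, the difference $Q(\bW)-Q(\bW^0+\bW^\sharp)$ is a multiplier acting on $\bW^\flat$, and
\[
Q(\bW^0+\bW^\sharp)-Q(\bW^0)-Q'(\bW^*)\bW^\sharp=Q''(\bW^*)\big(\bW^0-\bW^*+\tfrac12\bW^\sharp,\bW^\sharp\big)+O(\tilde h^3).
\]
At the exit,
\begin{equation}\label{exitterm}
\Pi'(\theta)-p^\sharp=\mathsf F\,(1/\theta_y-1/\theta_y^*),\qquad \theta_y=\tau/(r_2^2\eta).
\end{equation}
We split this term at $\bW^0+\bW^\sharp$ in the same way.

Hence $\bW^\flat$ solves the problem in \eqref{pert} with an operator $\cK_h$ and sources $\mathbf f^h=(F^h,G^h)$, where $G_1^h=G_2^h=G_3^h=0$. The multipliers in $\cK_h$ converge uniformly and are bounded in $C^{1/2}$, so $\cK_h\to\cK^*$ in norm.

Products of $\mathbf r$ and $\bW^\sharp$ are $O(h^{1/2}\tilde h^2)=o(h^2)$ in $\cX$. So by \eqref{split} and \eqref{layer}, up to $o(h^2)$ in $\cX$, the sources are combinations with fixed smooth coefficients of
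\begin{equation}\label{products}
s^-p^\sharp,\qquad s^-w^\sharp,\qquad (p^\sharp)^2,\qquad p^\sharp w^\sharp,\qquad (w^\sharp)^2,
\end{equation}
or $\cH^*$ of such combinations, together with $h^2\Pi_1$ at the exit. The products \eqref{products} are $O(h^2)$, and they are $o(h^2)$ for each $t<r_2$.

By \eqref{pert}, $h^{-2}\bW^\flat$ is bounded in $\cX$, uniformly in $\vartheta$. In particular $h^{-2}x^\flat(r_2,\cdot)$ is bounded in $C^{1/4}(J)$. By \eqref{L1},
\[
\phi=\frac{r_2^2}{\tau^*}\,h^{-2}x^\flat(r_2,\cdot)+o(1)\qquad\text{uniformly on }J .
\]

\emph{Step 5. The limit equation.} Take any sequence $h\to0$, with bounded phases and corresponding solutions. Along a subsequence the phases converge to some $\vartheta$, and $\phi+\vartheta$ converges uniformly on $J$ to a H\"older function $\Theta$.

By \eqref{modes}, the coefficients $X,Y$ of $h^{-2}\bW^\flat$ are equi-Lipschitz in $t$ for each $j$. So we may assume that they converge uniformly, and that $h^{-2}(s^\flat,z^\flat,(z^\flat)')$ converges weakly. The pair $(p,w)$ is recovered from these quantities and $F_2^h,F_3^h$ by inverting a matrix, which tends to $A_1$ near the exit.

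For $t<r_2$ the sources disappear in the limit. So the weak limit $\hat\bW$, extended to $t=r_2$ by continuity, solves the problem with $\cK^*$ and only an exit source. Since $X$ and $Y$ converge uniformly up to $r_2$, that source is the weak limit
\begin{equation}\label{Ghat}
\hat G=\lim h^{-2}\Big(G_4^h+\big[A_1^{-1}(F_2^h,F_3^h)^{\mathsf t}\big]_1\Big)\Big|_{t=r_2},
\end{equation}
where $[\,\cdot\,]_1$ denotes the first component.

We compute it. Since $1+h^2\phi'\to1$ uniformly,
\[
h^{-1}\mathsf F-\fm\,\fp(y/h^2+\Theta)\to0,\qquad h^{-1}\mathsf T\mathsf F-\fm\,(\mathsf T\fp)(y/h^2+\Theta)\to0\qquad\text{in }L^2 .
\]
The second limit holds because $\mathsf T(ve^{i\lambda y})+i\sgn(\lambda)ve^{i\lambda y}\to0$ as $|\lambda|\to\infty$, for each $v\in L^2$. Thus the weak limits of \eqref{products}, divided by $h^2$, are period averages. The last three do not depend on $\Theta$. The first two are combinations of $\sum2^{-j}\sin(2^j\Theta)$ and $\sum2^{-j}\cos(2^j\Theta)$. Choose $c(y)$ to cancel the value at $\Theta=0$. Then
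\begin{equation}\label{resonance}
\hat G=\pm\fm^2\sum_{j=1}^n2^{-j}\Big(c_1(y)\sin(2^j\Theta)+c_2(y)\big(\cos(2^j\Theta)-1\big)\Big),
\end{equation}
with smooth $c_1,c_2$ which do not depend on $\ell$, $n$ or the sign.

At the background, the coefficient of $s^-p^\sharp$ in \eqref{Ghat} receives $c_*\tau_{PS}/\tau_P$ from $F_2^h$ and $-c_*\tau_S/\tau$ from \eqref{exitterm}. The coefficient of $s^-w^\sharp$ vanishes there. By \eqref{thermo} and \eqref{signs},
\[
c_1=\frac{\e_1^2}2\Big(c_*\,\p_S\log\frac{\tau_P}\tau+O(\e_1)\Big)>0 .
\]

\emph{Step 6. Conclusion.} Take $n=\lfloor\ell^{-1}|\log\ell|^{-1/2}\rfloor$ and choose the sign so that $\pm k_*\log\ell>0$. In this step $o(1)$ refers to $\ell\to0$. By \eqref{loglaw} and \eqref{resonance}, on $I$ we have
\[
\Theta-\vartheta=k_*\log\ell\int\hat G\,dy+O\big(n\ell\sup_I|\Theta|\big).
\]
Since $n\ell=o(1)$, it follows that $\Theta=(1+o(1))\Theta(y_0)$ on $I$. If $|\Theta(y_0)|=4^{-n}$, then $\hat G=\pm(1+o(1))\,n\,c_1(y_0)\fm^2\Theta(y_0)$, and hence $\vartheta/\Theta(y_0)\le2-c_3|\log\ell|^{1/2}$ with $c_3>0$ independent of $\ell$. We fix $\ell$ so small that every limit in Step 5 satisfies
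\begin{equation}\label{opposite}
|\Theta(y_0)|=4^{-n}\quad\Longrightarrow\quad\vartheta\,\Theta(y_0)<0 .
\end{equation}

Suppose that, along a sequence $h\to0$, the solution of size at most $\delta_0$ is unique for every $\vartheta$. The solutions form a compact set by Theorem \ref{T1}(ii). So $\Theta_h(\vartheta)=\phi(y_0)+\vartheta$ is continuous in $\vartheta$, and $\Theta_h(\vartheta)-\vartheta$ is bounded uniformly in $h$. If $\Theta_h(0)\le0$, there is $\vartheta_h>0$ with $\Theta_h(\vartheta_h)=4^{-n}$. Otherwise there is $\vartheta_h<0$ with $\Theta_h(\vartheta_h)=-4^{-n}$. These phases are bounded, and their limit contradicts \eqref{opposite}.

Hence for every small $h$ some phase gives two different solutions. The $C^{1/2}$ norm of the data and the sizes of both solutions are $O(\e_1)$, and so at most $\e$. \qed

\begin{thebibliography}{99}

\bibitem{AS} C. Amrouche and N. Seloula, $L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions, Math. Models Methods Appl. Sci. 23 (2013), 37--92.

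\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BF} M. Bae and M. Feldman, Transonic shocks in multidimensional divergent nozzles, Arch. Ration. Mech. Anal. 201 (2011), 777--840.

\bibitem{ChF} G.-Q. Chen and M. Feldman, Multidimensional transonic shocks and free boundary problems for nonlinear equations of mixed type, J. Amer. Math. Soc. 16 (2003), 461--494.

\bibitem{CoF} R. Coifman and C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.

\bibitem{FH} P. Friz and M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 1998.

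\bibitem{LXY10} J. Li, Z. Xin and H. Yin, On transonic shocks in a conic divergent nozzle with axi-symmetric exit pressures, J. Differential Equations 248 (2010), 423--469.

\bibitem{LXY13} J. Li, Z. Xin and H. Yin, Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle, Arch. Ration. Mech. Anal. 207 (2013), 533--581.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{LXY16} L. Liu, G. Xu and H. Yuan, Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations, Adv. Math. 291 (2016), 696--757.

\bibitem{N} T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977), 629--633.

\bibitem{HP} H. Park, Transonic shocks for three-dimensional axisymmetric flows in divergent nozzles, arXiv:2304.08100.

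\bibitem{YP} Y. Park, 3-D axisymmetric transonic shock solutions of the full Euler system in divergent nozzles, arXiv:1908.04945.

\bibitem{W} S. Weng, Three dimensional spherical transonic shock in a hemispherical shell, arXiv:2503.14886.

\bibitem{WXX} S. Weng, C. Xie and Z. Xin, Structural stability of the transonic shock problem in a divergent three dimensional axisymmetric perturbed nozzle, arXiv:1908.01694.

\bibitem{WX} S. Weng and Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.

\bibitem{Y} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
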